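\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cali}{\mathcal I}
\newcommand{\calp}{\mathcal P}
\newcommand{\alf}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\,\mathrm d}
\DeclareMathOperator{\leb}{Leb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem*{rem}{Remark}

\title{The $\alf$-Kakutani equidistribution problem for arbitrary countable partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which countable partitions of the interval give uniformly distributed endpoints under Kakutani's splitting procedure, completing a theorem of Pollicott--Sewell for partitions of finite entropy. We also find the optimal moment condition on the lengths, and show that every partition equidistributes outside a set of scales of logarithmic density zero. The same argument characterises the recurrent renewal sequences with the strong ratio limit property.
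\end{abstract}

\section{Introduction}

One of the simplest ways to spread points evenly through the unit interval is to keep subdividing the largest gap. This idea goes back to Kakutani, and it has since been applied to increasingly general rules of subdivision. In this note we treat every rule given by a countable partition. Throughout, a \textit{partition} is a collection of at least two closed subintervals of $[0,1]$, of positive length and with disjoint interiors, whose lengths add up to $1$. We write $\|I\|$ for the length of an interval and $|\cdot|$ for cardinality.

\subsection{Splitting with finitely many intervals}

We begin by recalling the procedure.

\begin{defn}[Interval substitution scheme, $L_n$, $X_\la$]
Fix a partition $\calp$. Starting from $\calp_0=\{[0,1]\}$, form $\calp_{n+1}$ by replacing each longest interval of $\calp_n$ with a translated and rescaled copy of $\calp$. Then
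\begin{itemize}
\item $L_n$ is the set of left endpoints of the intervals split in passing from $\calp_0$ to $\calp_{n+1}$; and
\item $X_\la$ is the set of left endpoints of all intervals of length at least $\la$ which occur in some $\calp_n$.
\end{itemize}
We say that $L_n$ \textit{becomes uniformly distributed} if $|L_n\cap J|/|L_n|\to\|J\|$ for every interval $J\subset[0,1]$, and likewise for $X_\la$ as $\la\to0^+$.
\end{defn}

Kakutani \cite{kakutani} proved uniform distribution for $\calp=\{[0,\alf],[\alf,1]\}$, and another proof was given by Adler and Flatto \cite{af}. Vol\v ci\v c \cite{volcic} extended the result to all finite partitions. For discrepancy estimates, other initial partitions and higher dimensions, see \cite{di}, \cite{ah} and \cite{smilansky} respectively.

\subsection{Splitting with infinitely many intervals}

Infinite partitions were introduced into the problem in \cite{ps} (see also \cite[Chapter 2]{sewell}), with the following result.

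\begin{thm*}[Pollicott--Sewell]
If the entropy $-\sum_{I\in\calp}\|I\|\log\|I\|$ is finite, then $L_n$ becomes uniformly distributed.
\end{thm*}

The proof uses the renewal theorem to find the asymptotics of $|X_\la|$. When the entropy is infinite, that theorem says only that $\la|X_\la|\to0$. Sharper asymptotics are available when the lengths have a suitable regularly varying tail \cite{gl,erickson,cd}, but not in general.

There is one evident obstruction to uniform distribution. All but finitely many left endpoints of $\calp$ itself lie in the complement of finitely many intervals of total length close to $1$. They must therefore make up a vanishing proportion of $L_n$. Our main result is that there is no other obstruction.

\begin{thm}\label{thm:main}
Let $\calp$ be any countable partition. Then $L_n$ becomes uniformly distributed if and only if
\begin{equation}\label{eq:criterion}
\frac{|\{I\in\calp:\|I\|\ge\la\}|}{|X_\la|}\to0\qquad\text{as }\la\to0^+.
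\end{equation}
\end{thm}

To verify \eqref{eq:criterion} one needs only a lower bound for $|X_\la|$, and a crude one often suffices. In this way we can say exactly how far the entropy hypothesis may be weakened.

\begin{thm}\label{thm:moment}
\begin{enumerate}
\item[(a)] The set $L_n$ becomes uniformly distributed provided that
$$\sum_{I\in\calp,\ \|I\|<e^{-t}}\|I\|=O\Big(\frac{\log t}{t}\Big)\qquad\text{as }t\to\infty.$$
\item[(b)] Let $\psi:[0,\infty)\to[0,\infty)$ be non-decreasing. The condition
\begin{equation}\label{eq:moment}
\sum_{I\in\calp}\|I\|\,\psi(-\log\|I\|)<\infty
\end{equation}
guarantees uniform distribution if and only if $\liminf_{t\to\infty}\psi(t)\log t/t>0$. When the lower limit is zero, there is a partition satisfying \eqref{eq:moment} for which the uniform measures on $L_n$ converge, along a subsequence, to the point mass at $0$.
\end{enumerate}
\end{thm}

Finite entropy is the case $\psi(t)=t$. Thus it can be relaxed to $\psi(t)=t/\log(e+t)$, and no further. For regularly decaying lengths no moment condition is needed at all.

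\begin{exam}\label{ex:log}
Let the $k$th interval of $\calp$ have length proportional to $k^{-1}\log(k+1)^{-p}$, where $p>1$. The entropy is finite only for $p>2$, but $L_n$ becomes uniformly distributed for every $p>1$ (Proposition \ref{prop:regular}).
\end{exam}

Although uniform distribution can fail, it can only do so at rare scales.

\begin{thm}\label{thm:density}
\begin{enumerate}
\item[(a)] For every countable partition there is a measurable set $E\subset[0,\infty)$, with $\leb(E\cap[0,R])=o(R)$, such that $X_{e^{-t}}$ becomes uniformly distributed as $t\to\infty$ outside $E$.
\item[(b)] Given any function $\delta(R)\to0$, there is a partition, all of whose lengths are powers of $1/2$, for which every such set $E$ satisfies $\leb(E\cap[0,R])\ge\delta(R)R$ for arbitrarily large $R$.
\end{enumerate}
\end{thm}

The note is arranged as follows. Section 2 translates the problem into one of counting words. In section 3 we prove Theorem \ref{thm:main} by shuffling the letters of a random word; no renewal theorem is used, and commensurable lengths need no separate treatment. Sections 4 and 5 contain the proofs of Theorems \ref{thm:moment} and \ref{thm:density}. In section 6 we apply the method to renewal sequences.

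The coding by words is taken from \cite{ps}. The idea behind our counterexamples comes from renewal theory, where sparse atoms are known to destroy ratio limits: see Dyson's example in \cite{chung}, and \cite[Proposition 8.4]{aaronson}.

\section{Partitions and words}

Write $\calp=\{T_i[0,1]\}_{i\in\cali}$, where $T_i$ is an increasing affine map of slope $\alf_i$. The sets $T_i[0,1)$ are disjoint and $\sum_i\alf_i=1$. We call $\ell_i=-\log\alf_i>0$ the \textit{cost} of the letter $i$.

\begin{defn}[$W(\cali)$, $N$, $N_k$]
Let $W(\cali)$ be the set of finite words in $\cali$, including the empty word $\emptyset$. For $v=(i_1,\dots,i_k)$ put
$$T_v=T_{i_1}\circ\dots\circ T_{i_k},\qquad\alf_v=\alf_{i_1}\cdots\alf_{i_k},\qquad\ell_v=\ell_{i_1}+\dots+\ell_{i_k}.$$
Let $N(t)$ be the number of words of cost at most $t$, and let $N_k(t)$ be the number of these with exactly $k$ letters. Both are finite, and vanish for $t<0$.
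\end{defn}

Let $1=\la_0>\la_1>\cdots$ be the distinct values of $\alf_v$. By induction, the intervals split in passing from $\calp_n$ to $\calp_{n+1}$ are the $T_v[0,1]$ with $\alf_v=\la_n$. Hence
$$X_\la=\{T_v(0):\alf_v\ge\la\},\qquad\text{and}\qquad X_\la=L_n\ \text{ for }\la_{n+1}<\la\le\la_n.$$
So $L_n$ becomes uniformly distributed exactly when $X_\la$ does. We write $M(t)=|X_{e^{-t}}|$, and $\nu_t$ for the uniform probability measure on $X_{e^{-t}}$.

The next two lemmas are essentially in \cite{ps}. We include proofs, since we need them without any assumption on the entropy.

\begin{lem}\label{lem:points}
Either no $T_i$ fixes $0$, and $M=N$; or exactly one does, say $T_o$, and $M(t)=N(t)-N(t-\ell_o)$. In both cases $M\le N\le CM$ for some constant $C$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:points}]
By disjointness, at most one map $T_o$ fixes $0$. If $T_v(0)=T_w(0)$, then $T_v[0,1)$ meets $T_w[0,1)$, so one word is a prefix of the other. The remaining letters define a map fixing $0$, so they all equal $o$. Thus the points of $X_{e^{-t}}$ correspond bijectively to the words of cost at most $t$ which do not end in $o$. This gives both formulae.

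If $o$ exists, choose $j\ne o$ and $k\in\NN$ with $k\ell_o\ge\ell_j$. Counting the words which end in $j$ gives $N(t-\ell_j)\le M(t)$, and so
$$N(t)=\sum_{m=0}^{k-1}M(t-m\ell_o)+N(t-k\ell_o)\le(k+1)M(t).\qedhere$$
\end{proof}

\begin{lem}\label{lem:ratio}
Suppose that $t_m\to\infty$ and $N(t_m-\ell_v)/N(t_m)\to\alf_v$ for every word $v$. Then $\nu_{t_m}(J)\to\|J\|$ for every interval $J\subset[0,1]$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:ratio}]
By Lemma \ref{lem:points}, $M(t_m-\ell_v)/M(t_m)\to\alf_v$ as well. Since $T_v$ injects $X_{\la/\alf_v}$ into $X_\la\cap T_v[0,1)$, we get $\liminf_m\nu_{t_m}(T_v[0,1))\ge\alf_v$.

For fixed $k$, the intervals $T_v[0,1)$ with $v\in\cali^k$ are disjoint and have total length $1$. At most two of them meet $J$ without lying inside it. Fatou's lemma therefore gives
$$\liminf_m\nu_{t_m}(J)\ge\|J\|-2(\max_i\alf_i)^k.$$
Let $k\to\infty$, and apply the same bound to the components of $[0,1]\setminus J$.
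\end{proof}

With section 6 in mind, we allow the letters to carry weights.

\begin{defn}[Weighted alphabet]
A \textit{weighted alphabet} is a countable set $\cali$, together with numbers $\alf_i>0$ adding up to $1$ and costs $\ell_i>0$, only finitely many of which lie below any given bound. The \textit{weight} of a word is $c_v=\alf_ve^{\ell_v}$, and we set
$$N_k(t)=\sum_{v\in\cali^k,\ \ell_v\le t}c_v,\qquad N(t)=\sum_{k\ge0}N_k(t).$$
\end{defn}

A partition is the case in which every weight is $1$. In general $N(t)\to\infty$, because $\sum_vc_v\ge\sum_v\alf_v=\infty$. Sorting words by their first letter gives the renewal equation
\begin{equation}\label{eq:renewal}
N(t)=1+\sum_{i\in\cali}c_iN(t-\ell_i)\qquad(t\ge0).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:points}, condition \eqref{eq:criterion} says that $N_1(t)=o(N(t))$. Most of this section is spent on the following statement.

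\begin{prop}\label{prop:key}
For any weighted alphabet with $N_1(t)=o(N(t))$, and any word $v$,
$$N(t-\ell_v)/N(t)\to e^{-\ell_v}\qquad\text{as }t\to\infty.$$
\end{prop}

\subsection{The first letter of a random word}

For $t\ge0$, let $\PP_t$ give probability $c_w/N(t)$ to each word $w$ of cost at most $t$. Write $\EE_t$ for the expectation and $K$ for the number of letters of $w$. We aim to show that the first letter of $w$ is unlikely to be expensive. We start by checking that $K$ is usually large.

\begin{lem}\label{lem:long}
If $N_1=o(N)$, then $N_k=o(N)$ for every $k$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:long}]
The case $k=0$ is clear. Given $\eps>0$, there is a $C_\eps$ with $N_1(s)\le\eps N(s)+C_\eps$ for all $s\ge0$. Hence, for $k\ge1$,
$$N_k(t)=\sum_{v\in\cali^{k-1},\ \ell_v\le t}c_vN_1(t-\ell_v)\le\eps N(t)+C_\eps N_{k-1}(t).$$
Here we used that $\sum_{v\in\cali^{k-1}}c_vN(t-\ell_v)$ is the weight of the words of cost at most $t$ with at least $k-1$ letters. The lemma follows by induction.
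\end{proof}

The hypothesis $N_1=o(N)$ allows us to replace an expensive first letter by a whole word, with a large gain in total weight. The difficulty is that the resulting word does not record where the replacement ends. We overcome this by replacing a letter only when a fixed proportion of the other letters cost at least as much.

\begin{defn}[$x(v)$, admissible cut]
Fix $\eta\in(0,1)$. For a word $v$ with $k\ge1$ letters, let $x(v)$ be the $\lceil\eta k\rceil$th largest of the costs of its letters, counted with multiplicity. An \textit{admissible cut} of a word $w$ is a factorisation $w=uv$ with $v\ne\emptyset$ and $\ell_u\le x(v)$.
\end{defn}

Permuting the letters of a word changes neither its cost nor its weight. We may therefore generate a word with law $\PP_t$ in three steps. First draw a word from $\PP_t$. Next give its letters the \textit{ranks} $1,\dots,K$ in order of non-increasing cost, breaking ties arbitrarily. Finally, shuffle the letters uniformly at random.

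\begin{lem}\label{lem:cuts}
For every $t\ge0$, the expected number of admissible cuts under $\PP_t$ is at most $6/\eta$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:cuts}]
We condition on the word before shuffling. Consider the cut $w=uv$ in which $u$ has $L$ letters, where $2\le L\le K-1$, and put $r=\lceil\eta(K-L)\rceil$.

Suppose that this cut is admissible. Since $L\ge2$, each letter of $u$ costs strictly less than $x(v)$. On the other hand, at least $r$ letters of $w$ cost $x(v)$ or more. So the letters of ranks $1,\dots,r$ all lie in $v$. The probability that the shuffle puts them there is
$$\prod_{j=0}^{r-1}\frac{K-L-j}{K-j}\le\Big(1-\frac LK\Big)^r\le e^{-\eta L(K-L)/K}\le e^{-\eta\min(L,K-L)/2}.$$
Summing over $L$, and allowing for the cuts with $L=0$ and $L=1$, we find that the expected number is at most
$$2+2\sum_{j\ge1}e^{-\eta j/2}\le2+\frac4\eta\le\frac6\eta.\qedhere$$
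\end{proof}

\begin{lem}\label{lem:tight}
If $N_1=o(N)$, then
$$\lim_{B\to\infty}\ \limsup_{t\to\infty}\ \sum_{\ell_i>B}\frac{c_iN(t-\ell_i)}{N(t)}=0.$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:tight}]
The sum is the $\PP_t$-probability that $w=iv$ for some letter $i$ with $\ell_i>B$. Put $\eps(B)=\sup_{s>B}N_1(s)/N(s)$. We divide these words into two classes.

The first class consists of those with $v\ne\emptyset$ and $\ell_i\le x(v)$. Fix $v$ and let $y=\min(x(v),t-\ell_v)$. If any letter $i$ is possible, then $y>B$, and the total weight of the possible letters is at most
$$N_1(y)\le\eps(B)N(y)=\eps(B)\sum_{u\in W(\cali),\ \ell_u\le y}c_u.$$
Now $\ell_u\le y$ says precisely that $uv$ is an admissible cut of a word of cost at most $t$. Multiply by $c_v/N(t)$ and sum over $v$. By Lemma \ref{lem:cuts}, the first class has probability at most $6\eps(B)/\eta$.

In the second class, either $K=1$ or $\ell_i>x(v)$. In the latter case, fewer than $\lceil\eta(K-1)\rceil$ letters of $v$ cost as much as $i$, so the first letter has rank at most $\lceil\eta(K-1)\rceil$. Given $K\ge1$, the rank of the first letter is uniform on $\{1,\dots,K\}$. So the second class has conditional probability at most $\eta+1/K$, a bound which is trivial when $K=1$. By Lemma \ref{lem:long}, its probability is at most $\eta+o(1)$ as $t\to\infty$.

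The upper limit in the statement is thus at most $\eta+6\eps(B)/\eta$. Let $B\to\infty$, and then $\eta\to0$.
\end{proof}

\subsection{The ratio limit}

Lemma \ref{lem:tight} lets us pass to the limit in the renewal equation. What remains is a maximum principle of a classical kind (compare \cite{efp,orey}).

\begin{proof}[Proof of Proposition \ref{prop:key}]
It suffices to treat a single letter $j$, since the ratio for a word is a product of such ratios. Let $r\in[0,1]$ be either the upper or the lower limit of $N(t-\ell_j)/N(t)$, and choose $t_m\to\infty$ along which this ratio tends to $r$. After passing to a subsequence, the limit
$$g(s)=\lim_{m\to\infty}N(t_m-s)/N(t_m)$$
exists for every $s$ in the countable semigroup $\Sigma=\{\ell_v:v\in W(\cali)\}$. The function $g$ is non-increasing, with $g(0)=1$ and $g(\ell_j)=r$.

Apply \eqref{eq:renewal} at $t_m-s$ and divide by $N(t_m)$. Since $N(t_m-s)\le N(t_m)$, Lemma \ref{lem:tight} controls the tail of the sum, and we obtain $g(s)=\sum_ic_ig(s+\ell_i)$. Iterating,
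\begin{equation}\label{eq:harmonic}
g(s)=\sum_{v\in\cali^k}c_v\,g(s+\ell_v)\qquad(s\in\Sigma,\ k\in\NN).
\end{equation}
The function $d(s)=rg(s)-g(s+\ell_j)$ also satisfies \eqref{eq:harmonic}. It is non-negative if $r$ is the upper limit, and non-positive if $r$ is the lower limit. As $d(0)=0$, it vanishes on $\Sigma$. Consequently $g(n\ell_j)=r^n$ for all $n\in\NN$.

If $r=0$, then $g(s)=0$ for $s\ge\ell_j$, which contradicts \eqref{eq:harmonic} with $s=0$ and $k$ large. So $r=e^{-\beta\ell_j}$ for some $\beta\ge0$, and monotonicity gives
$$re^{-\beta s}\le g(s)\le r^{-1}e^{-\beta s}\qquad(s\in\Sigma).$$
Inserting these bounds in \eqref{eq:harmonic} with $s=0$ yields
$$r\le\Big(\sum_{i\in\cali}\alf_ie^{(1-\beta)\ell_i}\Big)^k\le r^{-1}\qquad\text{for all }k.$$
The inner sum must equal $1$, which forces $\beta=1$. Hence the upper and lower limits both equal $e^{-\ell_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
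If \eqref{eq:criterion} holds, then uniform distribution follows from Proposition \ref{prop:key} and Lemma \ref{lem:ratio}.

Conversely, assume uniform distribution and let $S\subset\cali$ be finite. The set $X_{e^{-t}}$ contains at least $N_1(t)-|S|$ points $T_i(0)$ with $i\notin S$, and these lie outside $\bigcup_{j\in S}T_j[0,1)$. Therefore
$$\limsup_{t\to\infty}\frac{N_1(t)}{M(t)}\le1-\sum_{j\in S}\alf_j.$$
The right hand side can be made arbitrarily small.
\end{proof}

\section{Conditions on the lengths}

We now look for hypotheses which can be read off directly from the $\alf_i$.

\subsection{Sufficient conditions}

For a weighted alphabet, put $t_0=\min_i\ell_i$ and
$$\tau(t)=\sum_{\ell_i>t}\alf_i,\qquad H(t)=\sum_{\ell_i\le t}\alf_i\ell_i.$$
Let $\theta(t)=\tau(t)/H(t)$ for $t\ge t_0$, and $\theta(t)=\theta(t_0)$ for $0\le t<t_0$. This function is non-increasing.

\begin{lem}\label{lem:lower}
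For all $t\ge0$,
$$e^{-t}N(t)\ge\phi(t):=\exp\Big(-t_0-\int_0^t\theta(s)\id s\Big).$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
On $[0,t_0)$ we have $N=1$ and the claim is clear. Suppose that it holds on $[0,kt_0)$, and let $kt_0\le t<(k+1)t_0$. Since $\theta$ is non-increasing, $\phi(t-\ell_i)\ge\phi(t)(1+\ell_i\theta(t))$ whenever $\ell_i\le t$. So \eqref{eq:renewal} gives
$$e^{-t}N(t)\ge\sum_{\ell_i\le t}\alf_i\phi(t-\ell_i)\ge\phi(t)\big(1-\tau(t)+H(t)\theta(t)\big)=\phi(t).\qedhere$$
\end{proof}

\begin{prop}\label{prop:tail}
For any weighted alphabet, $\tau(t)=O(\log t/t)$ implies $N_1=o(N)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Separating the letters of cost at most $t/2$, we have
$$e^{-t}N_1(t)=\sum_{\ell_i\le t}\alf_ie^{\ell_i-t}\le e^{-t/2}+\tau(t/2)=O(\log t/t).$$
By Lemma \ref{lem:lower}, it is enough to show that
\begin{equation}\label{eq:theta}
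\int_0^t\theta(s)\id s\le\tfrac12\log t+O(\log\log t).
\end{equation}
Let
$$m(s)=\int_0^s\tau=\sum_i\alf_i\min(\ell_i,s)=H(s)+s\tau(s).$$
If $\sum_i\alf_i\ell_i<\infty$, then $m$ is bounded. So is $\int_0^t\theta$, since $H(s)\ge H(t_0)>0$ for $s\ge t_0$.

Otherwise $H(s)\to\infty$. Choose $C>0$ such that $s\tau(s)\le C\log t$ whenever $0\le s\le t$ and $t\ge2$, and then choose $s_0\ge2$ with $H(s_0)\ge2C$. For $s_0\le s\le t$ we have $H(s)\ge\max(2C,\,m(s)-C\log t)$. The substitution $y=m(s)$ now gives
$$\int_{s_0}^t\theta(s)\id s\le\int_0^{m(t)}\frac{\mathrm dy}{\max(2C,\,y-C\log t)}\le\frac12\log t+1+\log\frac{m(t)}{2C}.$$
Since $m(t)=O(\log^2t)$, this proves \eqref{eq:theta}.
\end{proof}

The following proposition makes no restriction on the size of $\tau$. It covers Example \ref{ex:log}.

\begin{prop}\label{prop:regular}
Let $\calp$ have lengths $\alf_1\ge\alf_2\ge\cdots$, and suppose that for some $\kappa>0$,
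$$\liminf_{k\to\infty}\alf_k/\alf_{mk}\ge\kappa m\qquad\text{for every }m\in\NN.$$
(This holds, for instance, if $k\alf_k$ is eventually non-increasing.) Then $L_n$ becomes uniformly distributed.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
Fix a word $v$, and put $m=\lceil2/(\kappa\alf_v)\rceil$ and $k=\lfloor N_1(t)/m\rfloor$. Then $\alf_{mk}\ge e^{-t}$, so for large $t$ we have $\alf_k\ge\frac12\kappa me^{-t}\ge e^{-t}/\alf_v$. In other words, $N_1(t-\ell_v)\ge k$. Thus
$$\liminf_{t\to\infty}\frac{N_1(t-\ell_v)}{N_1(t)}\ge\frac1m\ge\frac{\alf_v}{1+2/\kappa}.$$
Since $N(t)\ge\sum_vN_1(t-\ell_v)$ and $\sum_v\alf_v=\infty$, Fatou's lemma shows that $N/N_1\to\infty$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Counterexamples}

To violate \eqref{eq:criterion}, we arrange for many intervals of $\calp$ to be split before the longer ones have produced many points. The next lemma bounds the contribution of the longer ones.

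\begin{lem}\label{lem:upper}
Let $\calp$ be a partition, $p\in(0,1)$ and $s\ge1$. Let $S\subset\cali$ be a set of letters, each of cost at most $s$, with $\sum_{i\in S}\alf_i\le1-p$. Put $\gamma=p/(2s)$. Then at most $(4/p)e^{(1-\gamma)t}$ words in $S$ have cost at most $t$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
We have $\sum_{i\in S}\alf_i^{1-\gamma}\le(1-p)e^{p/2}\le e^{-p/2}$, and hence
$$\sum_{v\in W(S)}\alf_v^{1-\gamma}\le\frac1{1-e^{-p/2}}\le\frac4p.$$
Each word of cost at most $t$ contributes at least $e^{-(1-\gamma)t}$ to this sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Part (a) follows from Proposition \ref{prop:tail} and Theorem \ref{thm:main}. If $\liminf\psi(t)\log t/t>0$, then \eqref{eq:moment} gives $\tau(t)=O(1/\psi(t))=O(\log t/t)$, and part (a) applies.

Suppose instead that the lower limit is zero. Put $t_1=3$ and $p_1=1$. For $k\ge2$, we can choose $t_k>t_{k-1}+1$ such that
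$$p_k:=\frac{6t_{k-1}\log t_k}{t_k}\qquad\text{satisfies}\qquad p_k\le\frac{p_{k-1}}2,\quad p_k\psi(t_k)\le2^{-k}.$$
Let $\calp$ be obtained by cutting each \textit{block} $[p_{k+1},p_k]$, $k\ge1$, into
$$Q_k=\big\lfloor(p_k-p_{k+1})e^{t_k}\big\rfloor$$
equal intervals. As $p_k-p_{k+1}\ge p_k/2\ge1/t_k$, we have $Q_k\ge e^{t_k}/(2t_k)$, and the common cost $s_k$ of these intervals lies in $[t_k-\log2,t_k]$. In particular, $s_k$ is strictly increasing. The sum in \eqref{eq:moment} is at most $\sum_kp_k\psi(t_k)$, which is finite.

Let $k\ge2$. A word of cost at most $s_k$ is either one of the $Q_k$ letters of the $k$th block, or a word in the letters of the earlier blocks. Apply Lemma \ref{lem:upper} with $p=p_k$ and $s=t_{k-1}$, so that $\gamma t_k=3\log t_k$. The number of words of the second kind is at most
$$\frac4{p_k}\,\frac{e^{t_k}}{t_k^3}\le\frac{2e^{t_k}}{t_k^2}\le\frac{4Q_k}{t_k}.$$
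The words of the first kind give $Q_k$ distinct points in $[0,p_k]$. Hence $\nu_{s_k}([0,p_k])\to1$, while $p_k\to0$.
\end{proof}

\section{Equidistribution at almost all scales}

We say that a function \textit{tends to $1$ in density} if, for each $\eps>0$, the set of $t\in[0,R]$ at which it differs from $1$ by more than $\eps$ has measure $o(R)$. For a partition and a word $v$, let
$$r_v(t)=\frac{N(t-\ell_v)}{\alf_vN(t)}\qquad(t\ge0).$$

\begin{lem}\label{lem:density}
For every partition and every word $v$, the function $r_v$ tends to $1$ in density.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:density}]
For each $\beta>1$ we have $\sum_i\alf_i^\beta<1$, so $N(t)\le e^{\beta t}\sum_v\alf_v^\beta=O(e^{\beta t})$. Thus $\log N(R)\le R+o(R)$. Let $S\subset\cali$ be finite and non-empty, and let $a=\max_{i\in S}\ell_i$. For $i\in S$,
\begin{align*}
-\int_a^R\log r_i(t)\id t&=\int_{R-\ell_i}^R\log N(t)\id t-\int_{a-\ell_i}^a\log N(t)\id t-\ell_i(R-a)\\
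&\le\ell_i\big(\log N(R)-R+a\big)\le o(R).
\end{align*}
Put $\Phi(r)=r-1-\log r\ge0$. By \eqref{eq:renewal}, $\sum_i\alf_ir_i(t)\le1$, and therefore
$$\limsup_{R\to\infty}\frac1R\int_a^R\sum_{i\in S}\alf_i\Phi(r_i(t))\id t\le1-\sum_{i\in S}\alf_i.$$
Keep only the term of one fixed letter $j$ on the left, and let $S$ exhaust $\cali$. This gives $\int_{\ell_j}^R\Phi(r_j(t))\id t=o(R)$. Since $\Phi$ is bounded away from $0$ outside any neighbourhood of $1$, the function $r_j$ tends to $1$ in density. The general case follows by induction, using $r_{vj}(t)=r_v(t)r_j(t-\ell_v)$ for $t\ge\ell_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
(a) List the words as $v_1,v_2,\dots$, and let $E_k$ be the set of $t\ge0$ such that $|r_{v_j}(t)-1|>1/k$ for some $j\le k$. These sets increase with $k$. By Lemma \ref{lem:density}, there are $R_k\uparrow\infty$ with $\leb(E_k\cap[0,R])\le R/k$ for all $R\ge R_k$. Then
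$$E=\bigcup_kE_k\cap[R_k,R_{k+1})$$
has density zero, and $r_v(t)\to1$ outside $E$ for every $v$. Lemma \ref{lem:ratio} completes the proof.

(b) We use the blocks $[2^{-k},2^{1-k}]$, $k\ge1$. The first is left whole, and we put $n_1=1$. For $k\ge2$, let $\gamma=2^{-k}/n_{k-1}$, take a large integer $n=n_k$, and put $d=\lfloor\gamma n/4\rfloor\le n/16$. We take $n$ large enough that
$$n\ge k+2d,\quad n-d>n_{k-1},\quad\gamma n\ge4k+2,\quad d\ge\gamma n/8,\quad\delta(n\log2)\le\gamma/8.$$
Cut the $k$th block into $2^{n-k-2j}$ intervals of length $2^{j-n}$ for each $j=1,\dots,d$, together with $2^{n-k-d}$ intervals of length $2^{-n}$. These lengths add up to $2^{-k}$, so we obtain a partition.

Fix $k\ge2$ and $1\le j\le d$, and write $Q=2^{n-k-2j}$. We count the words $w$ with $\alf_w\ge2^{j-n}$. Such a word contains no letter from a later block, and at most one from the $k$th.

By Lemma \ref{lem:upper}, with $p=2^{1-k}$ and $s=n_{k-1}$, the number containing no letter from the $k$th block is at most
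$$2^{k+1}2^{(1-\gamma)(n-j)}\le2^{2k+1+2d-\gamma n}Q\le Q.$$
The others have the form $uiv$, with $i$ in the $k$th block. If $\alf_u\alf_v=2^{-b}$, then the number of choices for $i$ is at most
$$\sum_{j'\ge j+b}2^{n-k-2j'}=\tfrac43\alf_u^2\alf_v^2Q.$$
Since $\sum_i\alf_i^2\le\max_i\alf_i=\frac12$, we have $\sum_u\alf_u^2\le2$. So there are at most $Q+\frac{16}3Q<7Q$ words in all.

The $k$th block contains at least $Q$ points of $X_{2^{j-n}}$. Also, $\nu_t$ changes only at multiples of $\log2$. It follows that, for $k\ge4$,
$$\nu_t\big([0,\tfrac18]\big)\ge\tfrac17\qquad\text{whenever }(n-d)\log2\le t<n\log2.$$
For all large $k$, the set $E$ must contain this range of $t$. With $R=n\log2$, the range has length $d\log2\ge\gamma R/8\ge\delta(R)R$.
\end{proof}

\section{Ratio limits for renewal sequences}

Let $f_n\ge0$ $(n\ge1)$ satisfy $\sum_nf_n=1$ and $\gcd\{n:f_n>0\}=1$. The associated \textit{renewal sequence} is defined by
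$$u_0=1,\qquad u_n=\sum_{k=1}^nf_ku_{n-k},$$
and is positive for all large $n$. It has the \textit{strong ratio limit property} if $u_{n+1}/u_n\to1$. This is automatic when $\sum_nnf_n<\infty$ \cite{efp}, but can fail otherwise. Conditions for it were studied by de Bruijn and Erd\H os \cite{dbe}, Orey \cite{orey}, and Garsia, Orey and Rodemich \cite{gor}. Our argument gives the following criterion, the sufficiency of which we have not found in the literature.

\begin{thm}\label{thm:renewal}
We have $u_{n+1}/u_n\to1$ if and only if $f_n/u_n\to0$. Both hold whenever $\sum_{k>n}f_k=O(\log n/n)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:renewal}]
For $n>B$ we have $u_n\ge f_n+\sum_{k\le B}f_ku_{n-k}$. So if $u_{n+1}/u_n\to1$, then $\limsup_nf_n/u_n\le\sum_{k>B}f_k$ for every $B$, and $f_n/u_n\to0$.

For the remaining assertions, take the weighted alphabet $\cali=\{i:f_i>0\}$ with $\alf_i=f_i$ and $\ell_i=i$. Then
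$$N_1(t)=\sum_{1\le n\le t}f_ne^n,\qquad N(t)=\sum_{0\le n\le t}u_ne^n.$$
If $f_n/u_n\to0$, then $N_1=o(N)$, because $N(t)\to\infty$. The tail condition gives the same conclusion by Proposition \ref{prop:tail}.

Every large integer is the cost of a word. Applying Proposition \ref{prop:key} to two consecutive such integers gives $N(t-1)/N(t)\to e^{-1}$. Hence
$$u_ne^n=N(n)-N(n-1)\sim(1-e^{-1})N(n),$$
and so $u_{n+1}/u_n\to1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aaronson} J. Aaronson, Rational weak mixing in infinite measure spaces, \textit{Ergodic Theory Dynam. Systems} 33 (2013), 1611--1643; arXiv:1105.3541.

\bibitem{af} R. L. Adler and L. Flatto, Uniform distribution of Kakutani's interval splitting procedure, \textit{Z. Wahrsch. Verw. Gebiete} 38 (1977), 253--259.

\bibitem{ah} C. Aistleitner and M. Hofer, Uniform distribution of generalized Kakutani's sequences of partitions, \textit{Ann. Mat. Pura Appl.} 192 (2013), 529--538.

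\bibitem{dbe} N. G. de Bruijn and P. Erd\H os, Some linear and some quadratic recursion formulas I, \textit{Indag. Math.} 13 (1951), 374--382.

\bibitem{cd} F. Caravenna and R. Doney, Local large deviations and the strong renewal theorem, \textit{Electron. J. Probab.} 24 (2019); arXiv:1612.07635.

\bibitem{chung} K. L. Chung, \textit{Markov Chains with Stationary Transition Probabilities}, 2nd ed., Springer, 1967.

\bibitem{di} M. Drmota and M. Infusino, On the discrepancy of some generalized Kakutani's sequences of partitions, \textit{Unif. Distrib. Theory} 7 (2012), 75--104.

\bibitem{efp} P. Erd\H os, W. Feller and H. Pollard, A property of power series with positive coefficients, \textit{Bull. Amer. Math. Soc.} 55 (1949), 201--204.

\bibitem{erickson} K. B. Erickson, Strong renewal theorems with infinite mean, \textit{Trans. Amer. Math. Soc.} 151 (1970), 263--291.

\bibitem{gl} A. Garsia and J. Lamperti, A discrete renewal theorem with infinite mean, \textit{Comment. Math. Helv.} 37 (1962), 221--234.

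\bibitem{gor} A. Garsia, S. Orey and E. Rodemich, Asymptotic behavior of successive coefficients of some power series, \textit{Illinois J. Math.} 6 (1962), 620--629.

\bibitem{kakutani} S. Kakutani, A problem of equidistribution on the unit interval $[0,1]$, in \textit{Measure Theory (Oberwolfach, 1975)}, Lecture Notes in Math. 541, Springer, 1976, 369--375.

\bibitem{orey} S. Orey, Strong ratio limit property, \textit{Bull. Amer. Math. Soc.} 67 (1961), 571--574.

\bibitem{ps} M. Pollicott and B. Sewell, An infinite interval version of the $\alf$-Kakutani equidistribution problem, arXiv:2103.10235.

\bibitem{sewell} B. Sewell, \textit{Equidistribution of infinite interval substitution schemes, explicit resonances of Anosov toral maps, and the Hausdorff dimension of the Rauzy gasket}, PhD thesis, University of Warwick, 2021.

\bibitem{smilansky} Y. Smilansky, Uniform distribution of Kakutani partitions generated by substitution schemes, \textit{Israel J. Math.} 240 (2020), 667--710.

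\bibitem{volcic} A. Vol\v ci\v c, A generalization of Kakutani's splitting procedure, \textit{Ann. Mat. Pura Appl.} 190 (2011), 45--54.

\end{thebibliography}

\end{document}
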